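\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]

\newcommand{\tM}{\tilde{M}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal{G}}

\title{Expansivity and Liouville measure for geodesic flows of compact higher genus surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,g)$ be a compact connected $C^\infty$ surface without conjugate points of genus greater than one. Mamani and Ruggiero showed that the geodesics lying in no strip are dense. We show that the union of all strips has zero Liouville measure once at most $k$ geodesics are deleted from each strip, where $k$ is an absolute constant. Hence almost all of the unit tangent bundle is covered by $k$ invariant sets on which the geodesic flow is expansive. We also construct such a surface with uncountably many strips, so the countability theorem of Coud\`ene and Schapira fails in this setting.
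\end{abstract}

\section{Introduction}

By the work of Morse \cite{morse}, the geodesic flow of a compact higher genus surface without conjugate points has the orbit structure of a hyperbolic geodesic flow, except that some orbits are thickened into strips of bi-asymptotic geodesics. A unit vector whose geodesic lies in no such strip is called an expansive point. It is natural to ask how much of the unit tangent bundle the strips can occupy.

In nonpositive curvature strips are flat. Coud\`ene and Schapira \cite{cs} proved that they are periodic, so they are countable and their union has zero Liouville measure. The same holds without focal points \cite{gr1}. Rodriguez Hertz, Rodriguez Hertz and Wu \cite{rrw} recently proved that Liouville measure is even ergodic in nonpositive curvature. If the Green bundles are continuous, the expansive points contain an open dense set \cite{gr2}, and Wu \cite{wu} obtains ergodicity when the surface has bounded asymptote and all its singular geodesics are closed.

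Much less is known under the sole assumption of no conjugate points. Strips need not be flat \cite{burns}. Schr\"oder \cite{sch} showed that the width of a non-periodic strip has lower limit zero. Climenhaga, Knieper and War \cite{ckw} proved that the measure of maximal entropy is unique, fully supported and carried by the expansive points. Mamani and Ruggiero \cite{mr} showed that expansive points are dense. These results do not say how Liouville measure sits on the strips. The entropy argument of \cite{ckw} does not apply to it because, as far as we know, its entropy is not known to be positive in this generality.

Our main result gives a measure-theoretic conclusion under exactly the hypotheses of \cite{mr}, and sharpens the topological one.

\begin{teo}\label{main}
There is an absolute constant $k$ such that every compact connected $C^\infty$ surface $(M,g)$ without conjugate points of genus greater than one has the following properties.
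\begin{enumerate}
\item There is a flow-invariant Borel set $E\subset T_1M$ of full Liouville measure which contains all expansive points and meets every bi-asymptotic class in at most $k$ points.
\item For every $p\in M$ and every $\theta$ in a residual set of unit vectors at $p$, the leaves $\mc F^{cs}(\theta)$ and $\mc F^{cu}(\theta)$ consist entirely of expansive points.
\end{enumerate}
\end{teo}

The definitions are recalled in Section 2. The proof gives $k=2\cdot10^5+1$, which we have not tried to optimize. Item (1) is the substance of the paper. Item (2) is a short deduction from the density theorem of \cite{mr,ckw}. That theorem is used nowhere else, except to say that the sets in Corollary \ref{exp} are dense.

In \cite{mr} the flow is shown to be expansive on a dense set. By Theorem \ref{main}, $k$ such sets cover almost all of $T_1M$. If the center stable foliation is absolutely continuous, it also follows that expansive points have full measure and that the flow is non-uniformly hyperbolic. We do not prove that expansive points always have full measure, since finitely many geodesics from each of uncountably many strips might still form a set of positive measure. Our second result shows that uncountably many strips do occur.

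\begin{teo}\label{example}
There is a compact connected $C^\infty$ surface without conjugate points of genus greater than one which has uncountably many non-periodic non-trivial strips. Its set of expansive points is not open.
\end{teo}

Let us describe the argument. As in \cite{cs,sch}, we study a strip when it returns close to itself. We have no control on its width between returns, so we count crossings of geodesics instead. In Section 3, Crofton's formula and H\"older's inequality show that a thin family of geodesics can cross only a bounded number of adjacent families of the same measure in disjoint regions. If Liouville measure were spread over many geodesics of a typical strip, recurrence would produce too many such families. They are built in Sections 4 and 5, and Theorem \ref{main} is proved in Section 6. Section 7 contains the applications and Section 8 the example.

\section{Preliminaries}

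\subsection{Compact surfaces without conjugate points}

Throughout, $(M,g)$ is a compact connected oriented $C^\infty$ surface without boundary and without conjugate points, of genus greater than one. We write $\tM$ for its universal covering, $\Gamma$ for the group of covering isometries and $\phi_t$ for the geodesic flow of either surface. Two points of $\tM$ are joined by a unique geodesic. Hence an oriented geodesic divides $\tM$ into two convex open half-planes, its left and right sides.

Let $\G$ be the space of oriented unparametrized geodesics of $\tM$. Let $\partial\tM$ be the ideal boundary, $\partial^2\tM$ the set of pairs $s=(s^-,s^+)$ of distinct ideal points, and $e:\G\to\partial^2\tM$ the endpoint map. For $v\in T_1\tM$ we write $v^\pm$ for the endpoints of its geodesic. The following facts are classical; see also \cite[Section 2.1]{ckw}.

\begin{teo}[\cite{morse,eb}]\label{vis}
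\begin{enumerate}
\item The map sending a unit vector $v$ at $x$ to $(x,v^+)$ is a homeomorphism from $T_1\tM$ onto $\tM\times\partial\tM$.
\item (Visibility.) A set of bounded diameter subtends at $x$ an angle which tends to zero, uniformly, as its distance from $x$ tends to infinity.
\item The map $e$ is continuous, proper and onto. There is $Q>0$ such that geodesics with the same endpoints are at Hausdorff distance at most $Q$.
\end{enumerate}
\end{teo}

We orient the circle $\partial\tM$ so that $v\mapsto v^+$, and hence also $v\mapsto v^-$, preserves orientation on every fiber of $T_1\tM$.

\subsection{Strips and expansive points}

For $s\in\partial^2\tM$ let $\G_s=e^{-1}(s)$. The strip $S(s)\subset\tM$ is the union of the members of $\G_s$. It is non-trivial if $\G_s$ has more than one member, and periodic if $s$ is fixed by a non-trivial element of $\Gamma$.

\begin{lem}\label{strip}
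The members of $\G_s$ are pairwise disjoint and linearly ordered from left to right. The strip $S(s)$ is the closed region between the two extreme ones.
\end{lem}

\begin{proof}
By Theorem \ref{vis}(1), distinct geodesics with a common endpoint are disjoint. This gives the order, and extreme members exist because $\G_s$ is compact. If $x$ lies between them, the geodesic through $x$ with forward endpoint $s^+$ cannot cross them, so it belongs to $\G_s$.
\end{proof}

We write $\gamma<\gamma'$ when $\gamma'$ lies to the right of $\gamma$. For $x\in S(s)$ we denote by $\gamma_s(x)$ the member of $\G_s$ through $x$.

The center stable and center unstable leaves of $v\in T_1\tM$ are $\{w:w^+=v^+\}$ and $\{w:w^-=v^-\}$. Their projections are the leaves $\mc F^{cs}$ and $\mc F^{cu}$ in $T_1M$. The bi-asymptotic class of $v$ is the intersection of its stable and unstable horocycles. It contains exactly one vector tangent to each member of $\G_{(v^-,v^+)}$. Classes in $T_1M$ are the projections of these. A point is expansive if its class is a single point, and $\mc R_0\subset T_1M$ denotes the Borel set of expansive points.

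\begin{teo}[{\cite[Theorem 1.1]{mr}; see also \cite[Theorem 1.1]{ckw}}]\label{dense}
The set $\mc R_0$ is dense in $T_1M$.
\end{teo}

\subsection{Liouville measure on the space of geodesics}

Let $\tilde m=dx\,dv$ be the product of area and angular measure on $T_1\tM$, and let $m$ be the induced probability measure on $T_1M$. We have $d\tilde m=d\lambda\,dt$ for a $\Gamma$-invariant Radon measure $\lambda$ on $\G$. On the geodesics which cross a given geodesic at arc length $t$ and angle $\vartheta$,
\begin{equation}\label{sin}
d\lambda=|\sin\vartheta|\,d\vartheta\,dt
\end{equation}
(see \cite{san}). The measure $\nu=e_*\lambda$ is the Liouville current \cite{bon}. It is a $\Gamma$-invariant Radon measure on $\partial^2\tM$. It has no atoms, because the vectors with a given forward endpoint meet each fiber only once.

We disintegrate
\[ \lambda=\int\lambda_s\,d\nu(s), \]
where $\lambda_s$ is a probability measure on $\G_s$. By uniqueness of the disintegration, there is a $\Gamma$-invariant Borel set $\Delta$ of full $\nu$-measure such that $\tau_*\lambda_s=\lambda_{\tau s}$ for all $s\in\Delta$ and $\tau\in\Gamma$.

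\section{A crossing inequality for families of geodesics}

This section contains the only estimate of the proof. For a Borel set $A\subset\G$ and $x\in\tM$, let $A_x$ be the set of unit vectors at $x$ tangent to members of $A$, and let $\rho_A(x)$ be its angular measure. We begin with Crofton's classical formula for pairs of geodesics.

\begin{lem}\label{crofton}
Let $A,B\subset\G$ and $\Omega\subset\tM$ be Borel sets. The pairs $(\alpha,\beta)\in A\times B$ which cross transversally at a point of $\Omega$ have $\lambda\times\lambda$-measure
\[ \int_\Omega\int_{A_x}\int_{B_x}|\sin\angle(v,w)|\,dw\,dv\,dx. \]
\end{lem}

\begin{proof}
Fix $\alpha$. A geodesic crosses $\alpha$ at most once. So by \eqref{sin}, the members of $B$ which cross it in $\Omega$ have measure
\[ \int_{\{t:\alpha(t)\in\Omega\}}\int_{B_{\alpha(t)}}|\sin\angle(\dot\alpha(t),w)|\,dw\,dt. \]
Integrate over $\alpha\in A$ and use $d\lambda\,dt=dx\,dv$.
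\end{proof}

\begin{lem}\label{cube}
Every Borel set $A\subset\G$ satisfies $\int_{\tM}\rho_A^3\,dx\le\pi^2\lambda(A)^2$.
\end{lem}

\begin{proof}
Fix a unit vector $v$. Among the sets of angular measure $\rho$, the integral of $|\sin\angle(v,\cdot)|$ is smallest on the two arcs of length $\rho/2$ centered at $\pm v$. There it equals $4(1-\cos(\rho/4))\ge\rho^2/\pi^2$. Now apply Lemma \ref{crofton} with $B=A$ and $\Omega=\tM$.
\end{proof}

The main result of the section is the following.

\begin{pro}\label{lanes}
Let $\mu>0$ and let $A_1,\dots,A_N$ and $B\subset D$ be Borel subsets of $\G$ with
\[ \tfrac9{10}\mu\le\lambda(A_j)\le\mu,\qquad \lambda(B)\ge\tfrac25\mu,\qquad \lambda(D)\le\tfrac{11}{10}\mu. \]
Let $\Omega_1,\dots,\Omega_N$ be pairwise disjoint Borel subsets of $\tM$. Suppose that for all $j$, all $\alpha\in A_j$ and all $\beta\in B$:
\begin{enumerate}
\item $\alpha$ and $\beta$ cross transversally at a point $x\in\Omega_j$;
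\item one of the two arcs joining their tangent vectors at $x$ lies in $(A_j\cup D)_x$.
\end{enumerate}
Then $N<10^5$.
\end{pro}

\begin{proof}
Put $y=(1.21/N)^{1/3}$. Since the sets $\Omega_j$ are disjoint, Lemma \ref{cube} gives an index $j$ with
\[ \int_{\Omega_j}\rho_D^3\le\pi^2\mu^2y^3,\qquad \int_{\Omega_j}\rho_{A_j}^3\le\pi^2\mu^2. \]
By (2), $|\sin\angle(v,w)|\le\rho_{A_j}(x)+\rho_D(x)$ whenever $v\in(A_j)_x$ and $w\in B_x$. By (1), Lemma \ref{crofton} and H\"older's inequality,
\[ 0.36\,\mu^2\le\lambda(A_j)\lambda(B)\le\int_{\Omega_j}\rho_{A_j}\rho_D(\rho_{A_j}+\rho_D)\le\pi^2\mu^2(y+y^2). \]
If $N\ge10^5$ then $y<0.023$, and the right side is less than $0.24\,\mu^2$.
\end{proof}

\section{Cross sections and ordered families of strips}

Fix $N=10^5$. In this section and the next we work under the following assumption, which will lead to a contradiction:
\begin{equation}\label{hyp}
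\nu\{s:\ \operatorname{supp}\lambda_s\text{ has more than }2N+1\text{ elements}\}>0.
\end{equation}
Our first task is to find many strips which carry their measures in nearly the same way along a common cross section.

\begin{lem}\label{family}
After possibly reversing the orientation of $M$, there are points $x_0,\dots,x_N$, lying in this order on the geodesic segment $\sigma=[x_0,x_N]$, a number $a\in(0,1)$ and a compact set $\Lambda\subset\Delta$ with $\nu(\Lambda)>0$, such that the following hold for all $s,s'\in\Lambda$.
\begin{enumerate}
\item $\sigma\subset S(s)$ and $\gamma_s(x_0)<\dots<\gamma_s(x_N)$.
\item The numbers $W_j(s)=\lambda_s\{\gamma:\gamma\le\gamma_s(x_j)\}$ satisfy $W_0(s)\ge1/2$ and $W_j(s)-W_{j-1}(s)\ge a$ for $1\le j\le N$.
\item $|W_j(s)-W_j(s')|\le\epsilon$ for all $j$, where $\epsilon=a/(10(N+4))$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $s$ as in \eqref{hyp}. Let $\gamma_0$ be a median of $\lambda_s$, so that $\{\gamma\le\gamma_0\}$ and $\{\gamma\ge\gamma_0\}$ both have measure at least $1/2$. At least $N+1$ elements of the support lie strictly on one side of $\gamma_0$. We choose the orientation so that, for a set of $s$ of positive measure, there are such elements $\gamma_1<\dots<\gamma_{N+1}$ to the right of $\gamma_0$.

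Fix a countable dense subset of $\tM$. The segment joining two of its points on opposite sides of $S(s)$ crosses the members of $\G_s$ in order. For $0\le j\le N$, choose $x_j$ on this segment, at a rational parameter, strictly between $\gamma_j$ and $\gamma_{j+1}$. Then (1) and (2) hold for some rational $a>0$.

There are only countably many choices, so one of them serves a set of $s$ of positive measure. We obtain (3) by cutting this set into finitely many pieces, and compactness by inner regularity.
\end{proof}

Let $\ell$ be the complete geodesic containing $\sigma$. By item (1), all members of the compact set $e^{-1}(\Lambda)$ cross $\ell$ transversally in the same sense. Say that they pass from the open half-plane $H^-$ to the open half-plane $H^+$.

Let $v_s$ be the tangent vector of $\gamma_s(x_1)$ at $x_1$. The map $s\mapsto v_s$ identifies $\Lambda$ with a compact subset of the open half-circle of vectors pointing into $H^+$. We order $\Lambda$ clockwise along this half-circle. An \emph{interval} is a set $J=[s,s']=\{z\in\Lambda:s\le z\le s'\}$ with $s,s'\in\Lambda$. Its arc is the clockwise arc from $v_s$ to $v_{s'}$, and its rectangle is
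\[ R(J)=\{(v^-,w^+):\ v,w\text{ in the arc of }J\}\subset\partial^2\tM. \]
Note that $R(J)\cap\Lambda=J$.

\begin{lem}\label{hull}
Let $s<s'$ in $\Lambda$, and suppose that $\alpha\in\G_s$ and $\beta\in\G_{s'}$ meet at $x$. Then every vector $v$ in the clockwise arc from $\dot\alpha$ to $\dot\beta$ at $x$ satisfies $(v^-,v^+)\in R([s,s'])$.
\end{lem}

\begin{proof}
The map $v\mapsto v^\pm$ sends this arc onto the clockwise arc of $\partial\tM$ from $s^\pm$ to $s'^\pm$. It sends the arc of $[s,s']$ onto the same set.
\end{proof}

Next we show that small rectangles around most points of $\Lambda$ have almost all their measure on $\Lambda$.

\begin{lem}\label{vitali}
For every $\kappa>0$ there are $\delta_0>0$ and a Borel set $\Lambda'\subset\Lambda$ with $\nu(\Lambda\setminus\Lambda')\le\kappa$ such that:
\begin{enumerate}
\item $\nu\{z\in\Lambda:z>s\}>\delta_0$ for every $s\in\Lambda'$;
\item if an interval $J$ meets $\Lambda'$ and $\nu(J)\le\delta_0$, then $\nu(R(J)\setminus\Lambda)\le\epsilon\,\nu(J)$.
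\end{enumerate}
\end{lem}

\begin{proof}
Choose a neighborhood $O$ of $\Lambda$ with $\nu(O\setminus\Lambda)\le\epsilon\kappa/4$. Choose $r>0$ such that $R(J)\subset O$ whenever the arc of $J$ has length at most $r$. Call such an interval bad if $\nu(R(J)\setminus\Lambda)>\epsilon\nu(J)$. The arc of a bad interval is not a single point.

Let $U$ be the union of the interiors of the arcs of the bad intervals. A compact subset of $U$ is covered by finitely many of these open arcs. A minimal subcover splits into two families of pairwise disjoint open arcs, and within one family two rectangles share at most a point. Therefore
\[ \nu\{s\in\Lambda:v_s\in U\}\le2\nu(O\setminus\Lambda)/\epsilon\le\kappa/2. \]
Any other point of a bad interval corresponds to an endpoint of a component of $U$, and these are countable.

For almost every $s\in\Lambda$, both one-sided neighborhoods of $s$ in $\Lambda$ of angular length $r/2$ have positive measure. Choose $\delta_0$ so that both measures exceed $\delta_0$ outside a set of measure $\kappa/2$. Let $\Lambda'$ be the complement of this set and of all bad intervals. Then (1) holds. An interval as in (2) has an arc of length at most $r$ and is not bad.
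\end{proof}

\section{The action of recurrence on ordered families of strips}

We now look for a distant copy $\tau\sigma$ of the cross section such that the strips in one interval return to $\tau\sigma$, while those in the next interval pass entirely to its right. Both assertions will hold up to a small error.

\begin{pro}\label{return}
There are $\tau\in\Gamma$, an interval $K$ with $\delta=\nu(K)>0$, a set $K'=\{s\in\Lambda:\max K<s\le s^*\}$ with $s^*\in\Lambda$ and $\nu(K')=a\delta$, and a Borel set $F\subset\Lambda$ with $\nu(F)\le\epsilon\delta$, such that:
\begin{enumerate}
\item $\tau\sigma\subset H^+$ and $\tau^{-1}\sigma\subset H^-$;
\item $K\setminus F\subset\tau\Lambda$;
\item if $s\in K'\setminus F$, then $\tau\sigma$ lies strictly to the left of every member of $\G_s$;
\item $\nu(R(K\cup K')\setminus\Lambda)\le2\epsilon\delta$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: recurrence.} Let $Y$ be the set of vectors $\phi_t(v)$, where $0\le t\le1$ and $v$ is based on $\sigma$ and tangent to a member of $e^{-1}(\Lambda)$. It is compact, and $\tilde m(Y)\ge Na\,\nu(\Lambda)>0$. Apply the mean ergodic theorem to its projection in $T_1M$. We get $c>0$ and arbitrarily large times $T$ with
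\[ \sum_{\tau\in\Gamma}\tilde m(Y\cap\phi_{-T}(\tau Y))\ge c. \]
We consider only such times. Let $\Gamma_T$ be the set of $\tau$ for which the intersection is non-empty. This intersection meets each orbit during a time at most $1$, and it meets only orbits with endpoints in $\Lambda\cap\tau\Lambda$. Hence
\begin{equation}\label{rec}
\sum_{\tau\in\Gamma_T}\nu(\Lambda\cap\tau\Lambda)\ge c.
\end{equation}

For $\tau\in\Gamma_T$, some geodesic with endpoints in $\Lambda\cap\tau\Lambda$ crosses $\sigma$ and then, after a time between $T-1$ and $T+1$, crosses $\tau\sigma$. Both crossing angles are bounded away from $0$ and $\pi$, by compactness of $\Lambda$. So visibility gives (1) for all $\tau\in\Gamma_T$ once $T$ is large.

\emph{Step 2: the candidates.} For $\tau\in\Gamma_T$ put
\begin{align*}
K_\tau&=\{s\in\Lambda:\gamma_s(x_1)\cap\tau\sigma\ne\emptyset\},\\
F_\tau&=\{s\in\Lambda\setminus\tau\Lambda:S(s)\cap\tau\sigma\ne\emptyset\}.
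\end{align*}
We claim that
\begin{equation}\label{inside}
\Lambda\cap\tau\Lambda\subset K_\tau.
\end{equation}
Indeed, for $s\in\Lambda\cap\tau\Lambda$ we have $\lambda_s\{\gamma\le\gamma_s(\tau x_j)\}=W_j(\tau^{-1}s)$. Since $\epsilon<a$, Lemma \ref{family} gives $W_0(\tau^{-1}s)<W_1(s)<W_N(\tau^{-1}s)$. Thus $\gamma_s(\tau x_0)<\gamma_s(x_1)<\gamma_s(\tau x_N)$, which proves the claim.

By (1), $K_\tau$ is an interval. By visibility the length of its arc tends to zero as $T\to\infty$, uniformly in $\tau\in\Gamma_T$. Since $\nu$ has no atoms, so does $\nu(K_\tau)$.

A strip which meets $\sigma$ lies within distance $Q$ of a geodesic through $\sigma$. For $\tau\in\Gamma_T$, the distance from $\sigma$ to $\tau^{\pm1}\sigma$ differs from $T$ by a bounded amount. So the strip meets $\tau\sigma$ or $\tau^{-1}\sigma$ for at most $C$ elements $\tau\in\Gamma_T$, where $C$ depends neither on $T$ nor on the strip. In particular, each of the families $\{K_\tau\}_{\tau\in\Gamma_T}$ and $\{\tau^{-1}F_\tau\}_{\tau\in\Gamma_T}$ covers any point at most $C$ times.

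\emph{Step 3: the errors are small.} Let $O$ be a neighborhood of $\Lambda$. We show that $\tau^{-1}F_\tau\subset O$ for all $\tau\in\Gamma_T$ when $T$ is large.

Let $s\in F_\tau$. Some $\gamma\in\G_{\tau^{-1}s}$ passes through a point $p\in\sigma$. Choose $s'\in\Lambda\cap\tau^{-1}\Lambda$ and put $\gamma'=\gamma_{s'}(p)$. Both $\tau\gamma$ and $\tau\gamma'$ belong to $e^{-1}(\Lambda)$. So they cross $\ell$ at a bounded distance from $x_1$ before they reach $\tau p\in H^+$. Hence the backward rays of $\gamma$ and $\gamma'$ from $p$ both pass at a bounded distance from $\tau^{-1}x_1$. By visibility, their angle at $p$ tends to zero uniformly as $T\to\infty$. Since $e(\gamma')\in\Lambda$, we get $\tau^{-1}s=e(\gamma)\in O$ for large $T$.

Now $\tau^{-1}F_\tau$ is disjoint from $\Lambda$ and $\nu$ is invariant. So $\sum_{\tau\in\Gamma_T}\nu(F_\tau)\le C\nu(O\setminus\Lambda)$ for large $T$. As $O$ is arbitrary,
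\begin{equation}\label{err}
\sum_{\tau\in\Gamma_T}\nu(F_\tau)\longrightarrow0\qquad(T\to\infty).
\end{equation}

\emph{Step 4: the choice of $\tau$.} Apply Lemma \ref{vitali} with $\kappa=c/(3C)$. By \eqref{rec} and \eqref{inside}, $\sum_{\tau\in\Gamma_T}\nu(K_\tau)\ge c$. The terms with $K_\tau\cap\Lambda'=\emptyset$ contribute at most $c/3$. By \eqref{err}, so do the terms with $\nu(F_\tau)>\epsilon\nu(K_\tau)$ when $T$ is large. Hence there is $\tau$ such that $K=K_\tau$ and $F=F_\tau$ satisfy
\[ K\cap\Lambda'\ne\emptyset,\qquad 0<\delta=\nu(K)\le\delta_0/2,\qquad \nu(F)\le\epsilon\delta. \]
By Lemma \ref{vitali}(1) and the absence of atoms, we can choose $s^*$ with $\nu(K')=a\delta$. Then Lemma \ref{vitali}(2) gives (4). Item (2) follows from the definition of $F$.

Finally, let $s\in K'\setminus F$. By \eqref{inside}, $s\notin\tau\Lambda$, so $S(s)$ misses $\tau\sigma$. In the clockwise order, $v_s$ comes after all the vectors at $x_1$ which point to $\tau\sigma$. Thus $\tau\sigma$ lies to the left of $\gamma_s(x_1)$, and hence to the left of the whole strip. This is (3).
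\end{proof}

\section{Liouville measure on the strips}

We can now combine the three preceding sections.

\begin{pro}\label{atoms}
For $\nu$-almost every $s$, the support of $\lambda_s$ has at most $2\cdot10^5+1$ elements.
\end{pro}

\begin{proof}
Otherwise \eqref{hyp} holds. Take the objects given by Lemma \ref{family} and Proposition \ref{return}, and put $\mu=a\delta$. We shall verify the hypotheses of Proposition \ref{lanes} with $N=10^5$, which is impossible.

\emph{The regions.} For $1\le j\le N$, let $\sigma_j=(x_{j-1},x_j]\subset\sigma$. Let $\Omega_j$ be the union of the geodesic segments $[p,\tau q]$ with $p,q\in\sigma_j$. It is a countable union of compact sets.

Let $i<j$. By Proposition \ref{return}(1), the geodesic from $x_i$ to $\tau x_i$ passes from $H^-$ to $H^+$ at $x_i$, and from $\tau H^-$ to $\tau H^+$ at $\tau x_i$. So its closed left side contains $\sigma_i\cup\tau\sigma_i$, and its open right side contains $\sigma_j\cup\tau\sigma_j$. By convexity, $\Omega_i\cap\Omega_j=\emptyset$.

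\emph{The families.} For $s\in\Lambda$ and $\gamma\in\G_s$, let $t(\gamma)\in\{0,\dots,N+1\}$ be the number of indices $i$ with $\gamma_s(x_i)<\gamma$. For $1\le j\le N$, the segment $\sigma_j$ lies strictly to the right of $\gamma$ if $t(\gamma)<j$, meets $\gamma$ if $t(\gamma)=j$, and lies strictly to its left if $t(\gamma)>j$.

If also $s\in\tau\Lambda$, put $t'(\gamma)=t(\tau^{-1}\gamma)$. This describes the position of $\gamma$ relative to $\tau\sigma$ in the same way. For $0\le j\le N$, the sets $\{t\le j\}$ and $\{t'\le j\}$ are initial segments of $\G_s$, so one contains the other. Their measures $W_j(s)$ and $W_j(\tau^{-1}s)$ differ by at most $\epsilon$. Therefore $\lambda_s\{t\ne t'\}\le(N+1)\epsilon$.

We collect all the errors in the set
\[ Z=e^{-1}\big(R(K\cup K')\setminus\Lambda\big)\ \cup\ e^{-1}(F)\ \cup\ \{\gamma\in e^{-1}(K\setminus F):t(\gamma)\ne t'(\gamma)\}. \]
Then $\lambda(Z)\le(N+4)\epsilon\delta=\mu/10$.

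For $1\le j\le N$, the members of $e^{-1}(K)$ with $t=j$ have measure at least $a\delta=\mu$. Since $\nu$ has no atoms, there is an interval $K_j=[s_j,\max K]\subset K$ such that those in $e^{-1}(K_j)$ have measure exactly $\mu$. Define
\begin{align*}
A_j&=\{\gamma\in e^{-1}(K_j):t(\gamma)=j\}\setminus Z,\\
B&=\{\gamma\in e^{-1}(K'):t(\gamma)=0\}\setminus Z,\\
D&=e^{-1}(K')\cup Z.
\end{align*}
As $\nu(K')=\mu$ and $W_0\ge1/2$, these sets have the measures required in Proposition \ref{lanes}.

\emph{The crossings.} Let $\alpha\in A_j$ and $\beta\in B$. Since $t(\alpha)=t'(\alpha)=j$, the geodesic $\alpha$ contains a segment $[p,\tau q]\subset\Omega_j$ with $p,q\in\sigma_j$. The point $p$ lies strictly to the right of $\beta$, because $t(\beta)=0$. The point $\tau q$ lies strictly to its left, by Proposition \ref{return}(3). So $\alpha$ and $\beta$ cross transversally at a point $x\in\Omega_j$.

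Let $\gamma\notin D$ be tangent at $x$ to a vector in the clockwise arc from $\dot\alpha$ to $\dot\beta$. We must show that $\gamma\in A_j$. By Lemma \ref{hull},
\[ e(\gamma)\in R([e(\alpha),e(\beta)])\subset R(K\cup K'). \]
Since $\gamma\notin Z$, we have $e(\gamma)\in\Lambda$, hence $e(\gamma)\in[e(\alpha),e(\beta)]\subset K_j\cup K'$. Since $\gamma\notin D$, it follows that $e(\gamma)\in K_j\setminus F$ and $t(\gamma)=t'(\gamma)$.

If this common value were not $j$, then $\sigma_j$ and $\tau\sigma_j$ would lie strictly on the same side of $\gamma$. By convexity so would $\Omega_j$, whereas $\gamma$ passes through $x\in\Omega_j$. Thus $\gamma\in A_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $k=2\cdot10^5+1$. Consider the geodesics $\gamma$ such that $s=e(\gamma)$ belongs to $\Delta$, the support of $\lambda_s$ has at most $k$ elements, and $\lambda_s(\{\gamma\})>0$. They form a $\Gamma$-invariant Borel set, which has full $\lambda$-measure by Proposition \ref{atoms}. Let $E$ be the union of $\mc R_0$ with the projection to $T_1M$ of their tangent vectors. This proves item (1).

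For item (2), let $p\ne q$ be points of $\tM$. Let $C(p,q)$ be the set of $\xi\in\partial\tM$ such that the geodesics through $p$ and $q$ with forward endpoint $\xi$ have the same backward endpoint. It is closed by Theorem \ref{vis}(1).

Suppose that it contains an open arc. Choose $\xi_0$ in this arc for which the two geodesics are distinct, and a point $z_0$ strictly between them. For all $(z,\xi)$ near $(z_0,\xi_0)$, the point $z$ lies strictly between the corresponding two geodesics. So the vector at $z$ pointing to $\xi$ is not expansive. These vectors form an open set, contrary to Theorem \ref{dense}. Hence $C(p,q)$ is nowhere dense.

A non-trivial strip has interior, so it contains two points $p,q$ of a fixed countable dense set. Both its endpoints then lie in $C(p,q)$. Thus the endpoints of non-trivial strips form a meager subset of $\partial\tM$. In each fiber, a residual set of vectors $v$ have both $v^+$ and $v^-$ outside this subset.
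\end{proof}

\section{Some consequences for the dynamics of Liouville measure}

We give two applications of Theorem \ref{main}. We say that the flow is expansive on an invariant set if there is $r>0$ such that any two orbits of the set which stay $r$-close for all time, after reparametrization, coincide. It is shown in \cite[Section 8]{mr} that $\mc R_0$ has this property.

\begin{cor}\label{exp}
Let $(M,g)$ be a compact surface without conjugate points of genus greater than one. There are invariant Borel sets $E_1,\dots,E_k$, each containing $\mc R_0$, whose union has full Liouville measure and on each of which the geodesic flow is expansive. In particular, the flow is expansive on a dense invariant set of measure at least $1/k$.
\end{cor}

\begin{proof}
In each strip, number from left to right the geodesics whose tangent vectors project into $E$. Let $E_j$ consist of $\mc R_0$ and the orbits which receive the number $j$. If $r$ is small, two orbits which stay $r$-close lift to geodesics with the same endpoints. If both lie in $E_j$, they coincide.
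\end{proof}

Thus the semi-conjugacy onto the expansive factor of \cite{gr1,mam} is at most $k$-to-one on a set of full Liouville measure.

For the second application we call $\mc F^{cs}$ absolutely continuous if every Borel set which has zero area in each leaf has zero Liouville measure.

\begin{cor}\label{ac}
Let $(M,g)$ be a compact surface without conjugate points of genus greater than one, and let $\mc Z$ be the set of points whose Lyapunov exponents all vanish. After removing a Liouville null set, $\mc R_0^c\cup\mc Z$ meets each center stable leaf in countably many orbits. In particular, if $\mc F^{cs}$ is absolutely continuous, then almost every point is expansive and has a positive Lyapunov exponent.
\end{cor}

\begin{proof}
The non-trivial strips with a given forward endpoint are disjoint and have interior, so they are countable. Hence $E\setminus\mc R_0$ meets each leaf in countably many orbits.

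Suppose that $m(\mc Z)>0$. Let $\nu_0$ be the image under $e$ of the restriction of $\lambda$ to the geodesics of $\mc Z$. Fix a hyperbolic metric on $M$. Then $\nu_0\times dt$ defines a finite invariant measure $m_0$ for its geodesic flow. By \cite{gro}, there is a continuous map which sends each orbit of $\phi_t$ homeomorphically onto the hyperbolic orbit with the same endpoints. So $m_0$ is, up to a constant, a factor of a time change of $m|_{\mc Z}$. By Ruelle's inequality and Abramov's formula, it has zero entropy.

By Ledrappier and Young \cite{ly}, a measure of zero entropy has point masses as conditional measures on stable manifolds. For $m_0$ this says that the conditional measures of $\nu_0$ given the forward endpoint are purely atomic. So $\nu_0$ is carried by an invariant Borel set containing countably many pairs with each forward endpoint. Each pair accounts for at most $k$ orbits of $E$, which proves the first assertion. The second follows because countably many orbits have zero area in a leaf.
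\end{proof}

\section{A surface with uncountably many strips}

In this last section we prove Theorem \ref{example}. We insert a rotationally symmetric cap into a surface of curvature $\mathrm K\le-1$, an idea which goes back to Gulliver \cite{gul}; see also \cite{bbb,burns}. The cap acts as a lens, and its profile comes from the classical Abel inversion. We use the Riccati equation $\dot U=-U^2-\mathrm K$. A geodesic has no conjugate points on any interval where this equation has a solution.

\begin{lem}\label{cap}
There is a smooth metric $a(r)^2dr^2+r^2d\varphi^2$ on the plane with the following properties, where $\mc C=\{r<2\}$.
\begin{enumerate}
\item The complement of $\mc C$ is isometric to the complement of a disk in the hyperbolic plane.
\item Each geodesic through the origin is a uniform limit of other geodesics bi-asymptotic to it.
\item Along any geodesic, a solution of the Riccati equation which enters $\mc C$ with $U\ge1$ stays finite in $\mc C$ and leaves it with $U\ge-1$.
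\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth even function $w\ge0$ with $w=0$ on $[0,1]$, $w(L)=2/(1+L^2)$ for $L\ge2$, and $\int_0^\infty w=\pi$. Put
\[ a(r)=\frac1\pi\int_0^\infty w\big(\sqrt{r^2+v^2}\big)\,dv. \]
This is a positive smooth function of $r^2$ with $a(0)=1$, so the metric is smooth. For $r\ge2$ we have $a(r)=(1+r^2)^{-1/2}$, which gives (1).

A geodesic with Clairaut constant $L=r^2\dot\varphi$ has a parameter $u\in\mathbb R$ with $r^2=L^2+u^2$ and $dt=A(u)\,du$, where $A(u)=a(\sqrt{L^2+u^2})$. For $L>0$, polar coordinates in the $(u,v)$-plane show that the total increase of $\varphi$ is
\[ \frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{L\,w(\sqrt{L^2+u^2+v^2})}{L^2+u^2}\,du\,dv=\int_L^\infty w. \]
This equals $\pi$ for $0<L\le1$. Such a geodesic has opposite limiting angles, so by (1) it is asymptotic at both ends to one geodesic through the origin. Letting $L\to0$ with the limiting angles fixed gives (2).

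For any $L$, the function $u$ solves the Jacobi equation, being the normal component of the Killing field $\partial_\varphi$. Consider the smooth function
\[ J(u)=A(u)-u\int_{-\infty}^u\frac{A'(v)}v\,dv. \]
For $u<0$, integration by parts gives $J(u)=|u|\int_{-\infty}^uA(v)v^{-2}\,dv$. So on this half-line $J$ is a positive solution of the Jacobi equation, and it tends to $0$ at $-\infty$. Polar coordinates again give $\int_{-\infty}^\infty A'(v)v^{-1}dv=-w(L)$, whence
\[ J(u)=J(-u)+w(L)\,u. \]
Therefore $J$ is a positive solution on the whole geodesic.

Before the geodesic enters $\mc C$, $J$ is a multiple of $e^t$, so $\dot J/J=1$ at the entrance. After it leaves, $J(-u)$ is a multiple of $e^{-t}$ and $u$ is positive and increasing, so $\dot J/J\ge-1$. Comparison with the Riccati solution $\dot J/J$ proves (3).
\end{proof}

Next we attach to the cap two thin tracks along which geodesics can escape but cannot turn back.

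\begin{lem}\label{track}
The disk $\{r\le3\}$ embeds isometrically in a connected oriented open surface $\mc W$, of curvature $-1$ outside $\mc C$, with the following properties.
\begin{enumerate}
\item Some compact set $\mc W_0\subset\mc W$ contains uncountably many complete geodesics through the origin, each a uniform limit of other complete geodesics in $\mc W_0$. They are forward asymptotic to leaves of a compact geodesic lamination disjoint from $\{r\le3\}$.
\item For every compact $\mc W'\subset\mc W$ there is $\eta>0$ with the following property. Let $c$ be a curve in $\mc W'$ which is geodesic in $\{r\le3\}$, has speed within $\eta$ of $1$, and satisfies $\int|\nabla_{\dot c}\dot c|\,dt\le\eta$. If $c$ leaves $\mc C$, it does not return to $\mc C$.
\end{enumerate}
\end{lem}

\begin{proof}
On a closed oriented hyperbolic surface, take a minimal orientable geodesic lamination $\mc L$ without closed leaves, for instance one of irrational slope in an embedded one-holed torus. It meets transversals in Cantor sets, its complement has spikes, and only finitely many of its lifted leaves share an endpoint \cite{cb}. Let $\zeta:[0,\infty)\to\mc L^c$ be a geodesic ray inside a spike and running into it. Orient $\mc L$ so that the sides of the spike point in the direction of $\zeta$.

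The positively oriented unit vectors tangent to $\mc L\cup\zeta$ form a compact set $P$ disjoint from $-P$. Fix small neighborhoods $P^\pm$ of $\pm P$ with disjoint closures. A geodesic segment contained in $\mc L\cup\zeta$ lies in a leaf or in $\zeta$. So by compactness, for small $b>0$, every geodesic segment of length $1$ in the open $b$-neighborhood $\mc N$ of $\mc L\cup\zeta$ has its velocity in $P^+\cup P^-$. For small $b$, the part of $\mc N$ around $\zeta([0,3])$ is an embedded tube, joined to the rest of $\mc N$ only at its far end.

Attach $\mc N$ to the disk $\{r<4\}$ of Lemma \ref{cap} by laying the tube isometrically along the outward radial ray from the point $(r,\varphi)=(3,0)$. Attach a second copy symmetrically at $(3,\pi)$. The result is $\mc W$.

To prove (1), lift $\zeta$ to the hyperbolic plane. Prolong it backwards to the point $o$ which corresponds to the center of the disk in Lemma \ref{cap}(1). For large $t$, uncountably many lifted leaves have a tangent vector as close as we wish to $\dot\zeta(t)$. The ray from $o$ to the forward endpoint of such a leaf stays within $b/3$ of the prolonged $\zeta$ up to time $t$, and within $b/3$ of the leaf afterwards. By symmetry we obtain uncountably many complete geodesics through the origin which, outside $\{r\le3\}$, stay within $b/2$ of the two copies of $\mc L\cup\zeta$. Lemma \ref{cap}(2) now gives (1).

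To prove (2), note that for small $\eta$ every piece of $c$ of bounded duration is $C^1$-close to a geodesic of $\mc W$. On leaving $\mc C$ the curve has $|L|\le2$, so it crosses $\{3\le r<4\}$ outwards at a definite speed. It must then run along one of the tubes in the direction of $\zeta$. To return, it must run along the same tube in the opposite direction. In between, its velocity stays close to $P^+\cup P^-$. This contradicts the continuity of the velocity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{example}]
\emph{The surface.} Let $\mc W_1\subset\mc W$ be a compact connected subsurface with smooth boundary whose interior contains $\mc W_0\cup\{r\le3\}$. On an outer collar of each boundary component, the metric has the form
\[ dy^2+f_0(y,z)^2dz^2,\qquad 0\le y\le3d,\quad z\in\mathbb R/2\pi\mathbb Z,\qquad \partial_y^2f_0=f_0. \]
Let $\psi$ be a smooth nondecreasing function which vanishes exactly for $y\le0$, is convex near $0$, and equals $1$ for $y\ge d$. Then $\psi''\ge-C\psi$ for some constant $C$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ for $y\le d$ and to $0$ for $y\ge2d$. For large $n$, replace $f_0$ by
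\[ f=\chi f_0+h,\qquad h=\psi S,\qquad S(y)=\tfrac1n\sinh(n(y+1)). \]
Since $nS\le S'\le2nS$, we have $nh'\le\psi'S'+2n^2h$ and $h''-h\ge2\psi'S'+(n^2-1-C)h$. So for large $n$,
\begin{equation}\label{h}
0\le nh\le h'\le\tfrac3n(h''-h).
\end{equation}
For $y\le d$ the new curvature satisfies $-\mathrm K-1=(h''-h)/f\ge0$. For $y\ge d$ we have $\partial_y^2f-f=(n^2-1)h+O(1)>0$. Thus $\mathrm K\le-1$ on the collar.

The part $2d\le y\le3d$ is a round annulus, with radii $1+2d$ and $1+3d$, in the plane of curvature $-n^2$. Take a closed oriented surface of curvature $-n^2$ with injectivity radius greater than $1+3d$. Remove a disk of radius $1+2d$ and glue the rest along this annulus. Doing so for every boundary component gives a closed oriented surface $M$ of genus greater than one, with $\mathrm K\le-1$ outside $\mc C$.

\emph{Absence of conjugate points.} We claim that, for large $n$, every geodesic arc from an exit of $\mc C$ to the next entrance satisfies
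\begin{equation}\label{boost}
\int(-\mathrm K-1)\,dt\ge2.
\end{equation}
Suppose that an arc violates this. Extend $h$ by zero on $\mc W_1$. For large $n$, the part of each collar where $h\le1$ lies in $\{y<d\}$, and there $f$ is bounded independently of $n$. As long as the arc stays in $\{h\le1\}$, \eqref{h} gives $\int h'\,dt=O(1/n)$. Since $|\dot y|\le1$, this forces $h=O(1/n)$ along the arc, so the arc never leaves $\{h\le1\}$.

There the Christoffel symbols of the old and new metrics differ by $O(h+h')=O(h')$. Viewed in $\mc W$, the arc therefore has speed $1+O(1/n)$ and total acceleration $O(1/n)$, and it stays in a fixed compact set. This contradicts Lemma \ref{track}(2) and proves \eqref{boost}.

Outside $\mc C$, the Riccati equation preserves both conditions $U\ge-1$ and $U\ge1$ in forward time, and $\dot U\ge-\mathrm K-1$ while $|U|\le1$. By \eqref{boost}, a solution which leaves $\mc C$ with $U\ge-1$ has $U\ge1$ at the next entrance. By Lemma \ref{cap}(3), a solution started with $U=1$ outside $\mc C$ therefore exists for all later times. Every geodesic is outside $\mc C$ at arbitrarily negative times. So $M$ has no conjugate points.

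\emph{The strips.} Lift the geodesics of Lemma \ref{track}(1) through a fixed lift of the origin. Each lies in a non-trivial strip, and distinct ones have distinct endpoints. So there are uncountably many non-trivial strips. Only countably many strips can be periodic.

Finally, these geodesics accumulate on a leaf $\gamma$ of the lamination. The curvature is $-1$ on a uniform neighborhood of $\gamma$. Let $x\in\tM$ be close to a lift of $\gamma$ but not on it. The rays from $x$ to the two endpoints of the lift are the same as in the hyperbolic plane, so they are not opposite. By Lemma \ref{strip}, the strip of $\gamma$ is trivial. Thus some expansive point is a limit of non-expansive points.
\end{proof}

The strips constructed above are wandering and carry no Liouville measure. In general, Proposition \ref{atoms} shows that the following statement can fail only if Liouville measure charges finitely many geodesics in each of uncountably many strips. We have not been able to exclude this.

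\bigskip
\noindent\textbf{Conjecture:} For every compact surface without conjugate points of genus greater than one, $\mc R_0$ has full Liouville measure.

\end{document}
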